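# Approximation Schemes for Minimum Eccentricity Shortest Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding a shortest path of minimum eccentricity in a graph on $n$ vertices. The best polynomial-time approximation ratio known for it has been 2 since its introduction. We show that every ratio $1+\varepsilon$ can be achieved in time $n^{2/\varepsilon+O(1)}$. More precisely, if a shortest path of eccentricity $k$ exists, we find one of eccentricity at most $k+a$ in time $n^{2k/(2a+1)+O(1)}$. Under the Strong Exponential Time Hypothesis, both exponents are optimal up to an additive absolute constant. A second algorithm adapts to the geometry of the input and runs in time $f(\varepsilon)\,n^{O(1)}$ on planar graphs, on every proper minor-closed class and in bounded doubling dimension. All results extend to diametral paths.

## 1 Introduction

The eccentricity of a path in a graph is the largest distance from a vertex to that path. The Minimum Eccentricity Shortest Path problem (MESP), introduced by Dragan & Leitert [7], asks for a shortest path whose eccentricity is as small as possible. It models the design of a direct route that stays close to a whole network, and it is used to embed graphs into the line with low distortion. Its restriction to diametral paths, called laminarity, was introduced by Völkel *et al.* [13] to describe networks of sequencing reads.

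The problem is NP-hard. Dragan & Leitert [7] give a 2-approximation in time $O(n^3)$ and faster algorithms of ratios 3 and 8. They also give an exact algorithm in time $O(n^{2k+2}m)$ for a graph with $m$ edges and optimum $k$. Birmelé *et al.* [4] reach ratio 3 in linear time. To our knowledge, no ratio below 2 has been obtained in polynomial time for general graphs.

Later work has concentrated on restricted inputs. Dragan & Leitert [8] treat chordal and hyperbolic graphs, and Chakraborty *et al.* [6] treat $K_{2,3}$-minor-free graphs. Kučera & Suchý [11] and Babu *et al.* [2] study structural parameterizations. Closest to our question, Bhyravarapu *et al.* [3] obtain ratio $1+\varepsilon$ in time exponential in the size of a feedback vertex set.

In this work we show that MESP has a polynomial-time approximation scheme on all graphs. The algorithm is elementary: it applies the layer-by-layer approach of [7] to regularly spaced vertices of the path. We then prove that the resulting trade-off between time and error is essentially optimal. Finally we remove $\varepsilon$ from the exponent on classes of bounded scatter dimension. These include graphs of bounded treewidth, and hence those of bounded feedback vertex number.

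**Notation.** Graphs $G=(V,E)$ are finite, connected, undirected and unweighted, with $n=|V|\ge2$ and $m=|E|$. We write $d$ for the graph distance. For a path $P$, we set $d(z,P)=\min_{v\in P}d(z,v)$ and $\operatorname{ecc}(P)=\max_{z\in V}d(z,P)$. Intervals $[\alpha,\beta]$ are intervals of integers.

## 2 Covering a graph by a shortest path

We allow constraints on the endpoints, so that the usual variants are treated together.

**Definition 1.** Let $\mathcal S\subseteq V\times V$ be nonempty. An *$\mathcal S$-path* is a shortest path from $s$ to $t$ for some $(s,t)\in\mathcal S$. We denote by $k^*$ the minimum eccentricity of an $\mathcal S$-path.

The choice $\mathcal S=V\times V$ is MESP. If $\mathcal S$ consists of the pairs whose distance is the diameter, the $\mathcal S$-paths are the diametral paths and $k^*$ is the laminarity of $G$.

Our starting point is the following observation, which also underlies the exact algorithm of [7].

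**Proposition 1.** *Let $(v_0,\dots,v_D)$ be a shortest path with $v_0=s$. If $d(z,v_i)\le k$, then $|d(s,z)-i|\le k$.*

So each vertex can only be covered from a window of $2k+1$ positions, and this window is known before the path is chosen. We first work with a given target eccentricity.

**Definition 2.** Let $k\ge1$ and $a\ge0$ be integers. An algorithm solves the *$(k,a)$-gap problem* if it either returns an $\mathcal S$-path of eccentricity at most $k+a$, or correctly reports that $k^*>k$.

## 3 Approximation with a prescribed additive error

Fix $(s,t)\in\mathcal S$ and let $D=d(s,t)$. For an integer $b\ge0$, put $g=2b+1$ and $J=\lfloor D/g\rfloor$. The *blocks of radius $b$* and their *pivots* are
$$
B_j:=[jg,\,jg+g-1]\cap[0,D],\qquad p_j:=\min\{jg+b,\,D\},\qquad 0\le j\le J. \tag{1}
$$

Take $b=a$. A *skeleton* is a sequence of vertices $(x_0,\dots,x_J)$ such that
$$
d(s,x_j)=p_j,\qquad d(x_j,t)=D-p_j,\qquad d(x_{j-1},x_j)=p_j-p_{j-1}, \tag{2}
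$$
where the last equality is required for $j\ge1$. For $z\in V$, let
$$
I(z):=\big\{j:\ B_j\cap[d(s,z)-k,\ d(s,z)+k]\ne\emptyset\big\}.
$$
The skeleton is *admissible* if, for every $z\in V$,
$$
d(z,x_j)\le k+a\quad\text{for some } j\in I(z). \tag{3}
$$

**Proposition 2.** *If some shortest $s$–$t$ path has eccentricity at most $k$, then an admissible skeleton exists. Every admissible skeleton lies on a shortest $s$–$t$ path of eccentricity at most $k+a$.*

Each constraint (3) involves about $2k/(2a+1)$ consecutive entries of the skeleton. This number is bounded when $a$ is proportional to $k$, which leads to our main algorithmic result.

**Theorem 1.** *Let $q=\lceil 2k/(2a+1)\rceil$. The $(k,a)$-gap problem can be solved deterministically in time $O(q\,n^{q+4})$.*

For $a=0$ this is comparable to the exact algorithm of [7]. An additive error of one already divides the leading term of the exponent by three.

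**Optimality.** We recall the Strong Exponential Time Hypothesis (SETH) of Impagliazzo & Paturi [10]. It states that for every $\delta>0$ there is an $r$ such that $r$-SAT on $N$ variables cannot be solved in time $O(2^{(1-\delta)N})$.

**Theorem 2.** *Fix $k\ge1$ and $a\ge0$ such that $q_0:=\lfloor 2k/(2a+1)\rfloor\ge3$, and fix $\delta>0$. Under SETH, no algorithm running in time $O(n^{q_0-\delta})$ distinguishes between the following two cases:*

1. *$G$ has a diametral path of eccentricity at most $k$;*
2. *every shortest path of $G$ has eccentricity greater than $k+a$.*

The exponents in Theorems 1 and 2 differ by at most 5, uniformly in $k$ and $a$. The lower bound applies to MESP and to laminarity. With $a=0$, it also shows that the leading term $2k$ in the exponent of [7] cannot be reduced.

**Adaptation to the scatter dimension.** The graphs behind Theorem 2 offer many unrelated choices in each block. The following quantity limits this behavior.

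**Definition 3.** For $0<r\le r'$, let $\lambda_G(r,r')$ be the largest length of a sequence of pairs of vertices $(x_1,z_1),\dots,(x_\ell,z_\ell)$ such that
$$
d(x_j,z_i)\le r\ \text{ for all } i<j,\qquad d(x_i,z_i)>r'\ \text{ for all } i. \tag{4}
$$
A class of graphs has *bounded scatter dimension* if, for each $\eta>0$, the quantity $\lambda_G(r,(1+\eta)r)$ is bounded over all $G$ in the class and all $r>0$.

This notion is due to Abbasi *et al.* [1]. They prove that it holds for planar graphs, for bounded treewidth and for bounded doubling dimension. Bourneuf & Pilipczuk [5] prove it for every proper minor-closed class.

Consider the following procedure, run for each $(s,t)\in\mathcal S$ from an empty set $Z$ of witnesses.

1. Find a shortest $s$–$t$ path $P$ with $d(z,P)\le k$ for all $z\in Z$. If there is none, reject the pair $(s,t)$.
2. If $\operatorname{ecc}(P)\le k+a$, return $P$. Otherwise add to $Z$ a vertex $z$ with $d(z,P)>k+a$, and go back to step 1.

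Adding violated witnesses in this way is the method of Fabiański *et al.* [9] for domination and of [1] for clustering. There, the number of centers is bounded, and so is the total number of witnesses. A path can be arbitrarily long, so we proceed locally. We bound the number of witnesses in each window, and we solve step 1 in time exponential in that number only.

**Theorem 3.** *Let $b=\lfloor a/2\rfloor$ and*
$$
M:=\Big\lceil\frac{4k}{2b+1}\Big\rceil+1,\qquad \lambda:=\lambda_G(k+b,\,k+a),\qquad \omega:=M^{M(\lambda+2)}. \tag{5}
$$
*The procedure above solves the $(k,a)$-gap problem in time $O(\omega\,2^{\omega}n^3m)$.*

The procedure does not need to know $\lambda$, and it uses no embedding or decomposition of the graph.

## 4 Adaptation to the unknown eccentricity

The optimum $k^*$ is not given in advance. A binary search over $k$, with $a=\lfloor\varepsilon k\rfloor$, turns the previous results into approximation schemes.

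**Theorem 4.** *Let $0<\varepsilon\le1$.*

1. *On every graph, an $\mathcal S$-path of eccentricity at most $(1+\varepsilon)k^*$ can be computed in time $O(\varepsilon^{-1}n^{\lceil2/\varepsilon\rceil+4}\log n)$.*
2. *On every class of bounded scatter dimension, such a path can be computed in time $f(\varepsilon)\,n^3m\log n$, where $f$ depends only on the class.*
3. *Assume SETH, and fix $\varepsilon<1/2$ and $\delta>0$. On general graphs, neither MESP nor laminarity has a $(1+\varepsilon)$-approximation running in time $O(n^{2\lceil1/\varepsilon\rceil-2-\delta})$.*

Under SETH, the best exponent for ratio $1+\varepsilon$ is therefore $2/\varepsilon+O(1)$. Since eccentricities are integers, part 2 with $\varepsilon=1/(k+1)$ decides exactly whether $k^*\le k$. Hence both problems are fixed-parameter tractable in $k$ on every proper minor-closed class.

## 5 Conclusion

We showed that a minimum eccentricity shortest path can be approximated within any ratio greater than one in polynomial time. Under SETH, we determined the exponent of the running time up to an additive constant, for both additive and relative error. On minor-free and doubling graphs, the exponent can be made independent of the accuracy.

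We have not determined that additive constant. Also, the function $f$ in Theorem 4 comes from a Ramsey argument and is very large. It would be useful to find a moderate dependence on $\varepsilon$, at least for planar graphs.

## References

[1] F. Abbasi, S. Banerjee, J. Byrka, P. Chalermsook, A. Gadekar, K. Khodamoradi, D. Marx, R. Sharma and J. Spoerhase. Parameterized approximation schemes for clustering with general norm objectives. *FOCS*, 2023.

[2] A. Babu, A. Jacob, H. Kumar and R. B. Sandeep. Eccentricity Shortest Path: the structural parameter landscape. arXiv:2610.20769, 2026.

[3] S. Bhyravarapu, S. Jana, L. Kanesh, S. Saurabh and S. Verma. Parameterized algorithms for Eccentricity Shortest Path problem. arXiv:2304.03233, 2023.

[4] É. Birmelé, F. de Montgolfier and L. Planche. Minimum eccentricity shortest path problem: an approximation algorithm and relation with the $k$-laminarity problem. arXiv:1609.04593, 2016.

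[5] R. Bourneuf and M. Pilipczuk. Bounding $\varepsilon$-scatter dimension via metric sparsity. *SODA*, 2025.

[6] D. Chakraborty, S. Das, S. S. Islam, R. M. Mitra and S. Sen. Minimum eccentricity shortest paths of $K_{2,3}$-minor-free graphs. arXiv:2608.13158, 2026.

[7] F. F. Dragan and A. Leitert. On the minimum eccentricity shortest path problem. *WADS*, 2015.

[8] F. F. Dragan and A. Leitert. Minimum eccentricity shortest paths in some structured graph classes. arXiv:1511.05109, 2015.

[9] G. Fabiański, M. Pilipczuk, S. Siebertz and S. Toruńczyk. Progressive algorithms for domination and independence. *STACS*, 2019.

[10] R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT. *Journal of Computer and System Sciences*, 62(2):367–375, 2001.

[11] M. Kučera and O. Suchý. Minimum eccentricity shortest path problem with respect to structural parameters. arXiv:2008.07898, 2020.

[12] M. Pătraşcu and R. Williams. On the possibility of faster SAT algorithms. *SODA*, 2010.

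[13] F. Völkel, É. Bapteste, M. Habib, P. Lopez and C. Vigliotti. Read networks and $k$-laminar graphs. Preprint, 2016.

# Appendix

## A Intermediate results

### A.1 Blocks and pivots

**Lemma 1.** *The blocks (1) partition $[0,D]$. We have $p_j\in B_j$, and $|i-p_j|\le b$ for every $i\in B_j$. The blocks meeting an interval $[\alpha,\alpha+\ell]$ are consecutive, and there are at most $\lceil\ell/g\rceil+1$ of them.*

*Proof.* If $p_j=jg+b$, then $B_j\subseteq[p_j-b,p_j+b]$. Otherwise $jg\le p_j=D<jg+b$ and $B_j=[jg,D]$. In both cases $p_j\in B_j$ and every element of $B_j$ is within $b$ of $p_j$.

Position $i$ belongs to the block of index $\lfloor i/g\rfloor$. The last claim follows from $\lfloor(\alpha+\ell)/g\rfloor-\lfloor\alpha/g\rfloor\le\lceil\ell/g\rceil$. $\square$

### A.2 Covering a locally small set of witnesses

Fix $s,t$ with $D=d(s,t)$, and let $Z\subseteq V$. For $i\in[0,D]$, the witnesses *active* at position $i$ are
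$$
A_i(Z):=\{z\in Z:\ |d(s,z)-i|\le k\}.
$$

**Lemma 2.** *Let $w=\max\{1,\max_i|A_i(Z)|\}$. Given the distance matrix, one can find in time $O(w2^wm)$ a shortest $s$–$t$ path within distance $k$ of every vertex of $Z$, or decide that none exists.*

*Proof.* Write $A_i=A_i(Z)$. If some $z\in Z$ is never active, there is no solution by Proposition 1. Otherwise each witness is active on a nonempty interval of positions, and it can be covered only from these positions.

A state at position $i$ is a pair $(v,Y)$ with $d(s,v)=i$, $d(v,t)=D-i$ and $Y\subseteq A_i$. The initial state is $(s,\{z\in A_0:d(z,s)\le k\})$. There is a transition from $(v,Y)$ at position $i$ to $(v',Y')$ at position $i+1$ when $vv'\in E$ and
$$
A_i\setminus A_{i+1}\subseteq Y,\qquad Y'=(Y\cap A_{i+1})\cup\{z\in A_{i+1}:\ d(z,v')\le k\}.
$$

By induction on $i$, a state $(v,Y)$ at position $i$ is reachable exactly when some shortest $s$–$v$ path has two properties: it covers all witnesses whose interval ends before $i$, and the witnesses of $A_i$ that it covers are those of $Y$. So a solution exists exactly when $(t,A_D)$ is reachable.

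Each vertex occurs at one position at most, and $Y'$ is determined by $Y$ and $v'$. There are thus at most $2^wm$ transitions, each computed in time $O(w)$. $\square$

## B Main proofs

All algorithms first compute the distance matrix, in time $O(nm)$.

### B.1 Proof of Proposition 1: localization

Since the path is shortest, $d(s,v_i)=i$. The triangle inequality gives $|d(s,z)-i|\le d(z,v_i)\le k$. $\square$

### B.2 Proof of Proposition 2: skeletons

Let $(v_0,\dots,v_D)$ be a shortest $s$–$t$ path of eccentricity at most $k$, and set $x_j=v_{p_j}$. The equalities (2) hold. Given $z\in V$, choose $i$ with $d(z,v_i)\le k$ and let $B_j$ be the block containing $i$. Proposition 1 gives $j\in I(z)$, and Lemma 1 gives
$$
d(z,x_j)\le k+|i-p_j|\le k+a.
$$
The skeleton is therefore admissible.

Conversely, take an admissible skeleton and join $s,x_0,\dots,x_J,t$ successively by shortest paths. By (2), the resulting walk has length
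$$
p_0+\sum_{j=1}^J(p_j-p_{j-1})+(D-p_J)=D.
$$
It is therefore a shortest $s$–$t$ path. Its eccentricity is at most $k+a$ by (3). $\square$

### B.3 Proof of Theorem 1: general graphs

By Proposition 2, it suffices to search for an admissible skeleton for each $(s,t)\in\mathcal S$, and to report $k^*>k$ if there is none. Fix such a pair, and reject it if some $I(z)$ is empty. By Lemma 1, each $I(z)$ is then an interval of at most $q+1$ indices. Let
$$
V_j:=\{z\in V:\ \max I(z)=j\}.
$$

Call $(x_0,\dots,x_j)$ a *valid prefix* if its entries satisfy (2) and if (3) holds for all $z\in V_0\cup\dots\cup V_j$. The valid prefixes with $j=J$ are exactly the admissible skeletons. The *memory* of a prefix is the list of its last $\min\{q,j+1\}$ entries.

Whether a vertex $x_{j+1}$ extends a valid prefix depends only on $x_{j+1}$ and on the memory. Indeed, (2) involves only $x_j$ and $x_{j+1}$, and $q\ge1$. Moreover $I(z)\subseteq[j+1-q,\,j+1]$ for every $z\in V_{j+1}$. We can therefore compute the memories of all valid prefixes for $j=0,\dots,J$ in turn. We keep one predecessor for each memory, which allows us to recover a skeleton.

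At step $j$ there are at most $n^q$ previous memories and $n$ candidates for $x_j$. Each extension is tested and stored in time $O(q(1+|V_j|))$. Since $\sum_j(1+|V_j|)\le2n$, one pair $(s,t)$ costs $O(q\,n^{q+2})$. There are at most $n^2$ pairs. $\square$

### B.4 Proof of Theorem 2: lower bound

We use the splitting of variables by which Pătraşcu & Williams [12] reduce satisfiability to domination. Put $g=2a+1$ and $L=k-a$. Since $2k\ge q_0g$,
$$
2L\ \ge\ q_0g-(g-1)\ >\ (q_0-1)g. \tag{6}
$$
In particular $L\ge a+1$, because $q_0\ge3$.

**Construction.** Let $\varphi$ be an $r$-CNF formula on $N$ variables, with no empty or repeated clause. Split the variables into $q_0$ groups of size at most $\lceil N/q_0\rceil$. The graph has three parts.

- *Core.* For each group $i$ and each assignment $\alpha$ of its variables, create a path $Q_{i,\alpha}$ on $g$ vertices, with middle vertex $c_{i,\alpha}$. Join the last vertex of every path of group $i$ to the first vertex of every path of group $i+1$. Add a vertex $u$ adjacent to all first vertices of group 1, and a vertex $u'$ adjacent to all last vertices of group $q_0$.
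- *Clause gadgets.* For each clause $C$, create a vertex $h_C$. Whenever $\alpha$ makes a literal of $C$ true, join $h_C$ to $c_{i,\alpha}$ by a new path of length $L$, called a spoke. Attach to $h_C$ a pendant path of length $a$, ending at $z_C$. If $a=0$, then $z_C=h_C$.
- *Tails.* Attach pendant paths of length $R=k+a+1$ to $u$ and to $u'$. Call their free ends $s$ and $t$.

The graph is connected. For fixed $k$ and $r$, it has $n\le N^{O(1)}2^{N/q_0}$ vertices and can be built in time $N^{O(1)}n^2$.

**Shortest paths through the core.** Give level $-1$ to $u$, level $q_0g$ to $u'$, and levels $(i-1)g,\dots,ig-1$ to the successive vertices of $Q_{i,\alpha}$. Every edge of the core changes the level by exactly one.

A path that leaves the core and returns to it must pass between two middle vertices along two spokes. This excursion has length $2L$ and changes the level by at most $(q_0-1)g$, which is smaller by (6). Hence $d(u,u')=q_0g+1$, and the shortest $u$–$u'$ paths are exactly the paths of the core whose level increases at each step.

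Such a path traverses one whole $Q_{i,\alpha_i}$ in each group and meets no other path $Q_{i,\alpha}$. It therefore encodes an assignment $(\alpha_1,\dots,\alpha_{q_0})$, and every assignment arises in this way.

**Satisfiable formulas.** Let $P_0$ be the shortest $u$–$u'$ path encoding a satisfying assignment. We bound the distances to $P_0$.

- Both ends of every $Q_{i,\alpha}$ have a neighbor on $P_0$. So every vertex of the core is within distance $a+1\le k$.
- An interior vertex of a spoke is within distance $(L-1)+(a+1)=k$.
- Each $h_C$ has a spoke to a middle vertex of $P_0$. So $h_C$ and its pendant path are within distance $L+a=k$.

Extending $P_0$ by both tails gives a shortest $s$–$t$ path $P$ of length $2R+q_0g+1$, with $\operatorname{ecc}(P)\le k$. Every vertex of the graph is within distance $R$ of $P_0$, so the diameter is at most $2R+q_0g+1$. Thus $P$ is diametral, and case 1 holds.

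**Unsatisfiable formulas.** Suppose that a shortest path $P$ has eccentricity at most $k+a$. Since $R>k+a$, it contains a vertex other than $u$ in the first tail, and a vertex other than $u'$ in the second. So $P$ consists of a shortest $u$–$u'$ path and a part of each tail.

Let $C$ be a clause falsified by the encoded assignment. Any path from $z_C$ to $P$ first reaches the core after $a+L=k$ steps, at a vertex $c_{i,\alpha}$ such that $\alpha$ satisfies $C$. The path $Q_{i,\alpha}$ is then disjoint from $P$.

To go from $c_{i,\alpha}$ to a vertex of the core outside $Q_{i,\alpha}$, one must either leave through an end of $Q_{i,\alpha}$ or follow two spokes. This takes at least $\min\{a+1,2L\}=a+1$ steps. Hence $d(z_C,P)\ge k+a+1$, a contradiction. So case 2 holds.

**Running time.** We may assume $\delta\le1$, so that $q_0-\delta\ge2$. An algorithm as in the statement would then decide $r$-SAT in time $N^{O(1)}2^{(1-\delta/q_0)N}$ for every fixed $r$. This contradicts SETH. $\square$

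### B.5 Proof of Theorem 3: bounded scatter dimension

A returned path has eccentricity at most $k+a$. If a pair $(s,t)$ is rejected, no shortest $s$–$t$ path has eccentricity at most $k$. So $k^*>k$ when all pairs are rejected, and the procedure is correct. Each added witness is new, because the current path is within distance $k$ of all previous ones. There are thus at most $n+1$ rounds per pair.

Fix a pair $(s,t)$ and a position $i$. We claim that $|A_i(Z)|<\omega$ throughout the run.

Let $z_1,\dots,z_\ell$ be the elements of $A_i(Z)$, in order of insertion. Let $P_\mu$ be the path that caused the insertion of $z_\mu$. By construction,
$$
d(z_\mu,P_\mu)>k+a,\qquad d(z_\mu,P_\nu)\le k\quad\text{for }\mu<\nu. \tag{7}
$$

For each $\mu<\nu$, choose a position of $P_\nu$ whose vertex is within distance $k$ of $z_\mu$. By Proposition 1 and the definition of $A_i(Z)$, this position lies in $[i-2k,i+2k]$. Color the pair $\{\mu,\nu\}$ by the block of radius $b$ that contains it. By Lemma 1, at most $M$ colors occur.

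We use the classical Ramsey bound: for $M\ge2$, every $M$-coloring of the pairs of a set of size $M^{M\tau}$ has a monochromatic subset of size $\tau$. If $\ell\ge\omega$, we obtain a set $H$ of $\lambda+2$ indices whose pairs all have the same color $B_j$.

All the paths $P_\nu$ have length $d(s,t)$, so each has a vertex $y_\nu$ at position $p_j$. By Lemma 1 and (7),
$$
d(y_\nu,z_\mu)\le k+b\quad\text{for }\mu<\nu\text{ in }H,\qquad d(y_\mu,z_\mu)>k+a\quad\text{for }\mu\in H.
$$
This is a sequence of the form (4) with $\lambda+2$ terms, which contradicts the definition of $\lambda$. The claim follows.

By Lemma 2, step 1 takes time $O(\omega2^\omega m)$. Step 2 is a single breadth-first search started from all vertices of $P$. Summing over at most $n+1$ rounds and $n^2$ pairs gives the stated bound. $\square$

### B.6 Proof of Theorem 4: approximation schemes

We have $k^*=0$ exactly when $d(s,t)=n-1$ for some $(s,t)\in\mathcal S$, and we test this first. Assume now that $k^*\ge1$.

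Say that $k$ *succeeds* if the algorithm for the $(k,\lfloor\varepsilon k\rfloor)$-gap problem returns a path. Every $k\ge k^*$ succeeds. We maintain integers $k_-<k_+$ such that $k_-<k^*$ and $k_+$ succeeds, starting from $k_-=0$ and $k_+=n$. Their rounded midpoint replaces $k_+$ if it succeeds, and replaces $k_-$ otherwise. After $O(\log n)$ calls we have $k_+=k_-+1\le k^*$. The path returned for $k_+$ has eccentricity at most $(1+\varepsilon)k^*$.

*Part 1.* For $a=\lfloor\varepsilon k\rfloor$ we have $2a+1\ge\varepsilon k$. Hence $q\le\lceil2/\varepsilon\rceil$ in every call to the algorithm of Theorem 1.

*Part 2.* For the same $a$ and $b=\lfloor a/2\rfloor$, we have $2b+1\ge\max\{a,1\}\ge\varepsilon k/2$. Hence $M\le8/\varepsilon+2$ in (5).

A distance greater than $k+a$ is at least $k+a+1$. Since $\varepsilon\le1$,
$$
k+a+1>(1+\varepsilon)k\ \ge\ (1+\varepsilon/3)(1+\varepsilon/2)k\ \ge\ (1+\varepsilon/3)(k+b).
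$$
It follows that $\lambda\le\lambda_G\big(k+b,\,(1+\varepsilon/3)(k+b)\big)$. This is bounded in terms of $\varepsilon$ and the class, and so is $\omega$. We conclude by Theorem 3.

*Part 3.* Apply Theorem 2 with $k=\lceil1/\varepsilon\rceil-1$ and $a=0$. Then $k\ge2$ and $q_0=2\lceil1/\varepsilon\rceil-2\ge4$. Since $\varepsilon k<1$, a $(1+\varepsilon)$-approximation for either problem returns a path of eccentricity at most $k$ in case 1. No such path exists in case 2. The algorithm therefore distinguishes the two cases, and the lower bound follows. $\square$
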